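\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Sextet and Clar covering polynomials]{Sextet and Clar covering polynomials\\ need not be log-concave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} Primary: 05C31; Secondary: 05A20, 05C70, 05C69, 05C92.\\\indent
{\em Key words and phrases.} Hexagonal system; Sextet polynomial; Clar covering polynomial; Log-concavity; Unimodality; Independence polynomial; Coronoid system}

\begin{document}

\begin{abstract}
The sextet polynomial and the Clar covering polynomial are the two standard generating functions for aromatic rings in a hexagonal system. Both have long been conjectured to be unimodal and, more recently, to be log-concave. In this note we show that their coefficients are much less regular than expected.

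We first disprove the log-concavity conjectures of Li, Liu and Wang, already for catacondensed systems. In fact, any number of consecutive ratios of coefficients can be put in any prescribed order, for both polynomials at once. Then we show that, if the system is allowed to have holes, unimodality also fails, with arbitrarily many peaks. The unimodality conjectures for systems without holes remain open.
\end{abstract}

\maketitle

\section{Introduction and preliminary results}

Hexagonal systems are the graphs that model benzenoid hydrocarbons, and their perfect matchings have been studied extensively in both chemistry and combinatorics (see e.g. \cite{GC}). Two polynomials record the ways of placing aromatic rings on such a graph: the \emph{sextet polynomial} of H. Hosoya and T. Yamaguchi \cite{HY}, and the \emph{Clar covering polynomial} of H. Zhang and F. Zhang \cite{ZZ1}. The latter also counts the hypercubes in the resonance graph \cite{ZSS}. I. Gutman conjectured that every sextet polynomial is unimodal (see \cite{LLW}). Zhang and Zhang \cite{ZZ3} made the same conjecture for Clar covering polynomials, after proving that the second half of their coefficients is decreasing. G. Li, L.L. Liu and Y. Wang \cite{LLW} then conjectured that both polynomials are log-concave (see also \cite{XFX}). Special families for which this holds can be found in \cite{LLW,LPW}.

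The goal of this note is to disprove the log-concavity conjectures, and to show how badly they fail. We have two main results (the definitions are given below): 1) For both polynomials, the ratios of consecutive coefficients can follow any prescribed order for as long as we wish. In particular, log-concavity can fail at arbitrarily many consecutive indices, by an arbitrarily large factor. Our examples are catacondensed, and they also disprove a third conjecture of \cite{LLW}. 2) For coronoid systems, i.e., when holes are allowed, both polynomials can be nonunimodal with arbitrarily many peaks. We do not settle the unimodality conjectures of Gutman and of Zhang and Zhang, which concern systems without holes. Our second result shows that any proof of them must use that hypothesis.

Consider the tiling of the plane by regular hexagons, which we call \emph{cells}. Two cells are \emph{adjacent} if they share an edge. A finite set of cells with connected union determines a bipartite graph, formed by their vertices and edges. Its \emph{holes} are the bounded components of the complement of that union. The graph is a \emph{hexagonal system} if it has no holes, and a \emph{coronoid system} if it has at least one hole and each hole contains at least two cells (see \cite{CBC}). In both cases, its 6-cycles, or \emph{hexagons}, are exactly the boundaries of its cells. A hexagonal system is \emph{catacondensed} if no vertex lies in three of its cells. Its cells then form a tree under adjacency.

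A \emph{Clar cover} of a finite subgraph $G$ of the tiling is a spanning subgraph whose components are edges and hexagons. A set of hexagons is \emph{resonant} if it is the set of hexagons of some Clar cover. The Clar covering polynomial and the sextet polynomial of $G$ are, respectively,
$$\zeta(G,x)=\sum_{k\ge 0} z_kx^k \qquad\text{and}\qquad \sigma(G,x)=\sum_{k\ge 0} s_kx^k,$$
where $z_k$ is the number of Clar covers with $k$ hexagons, and $s_k$ is the number of resonant sets of size $k$. Their common degree is the \emph{Clar number} of $G$. Both polynomials are multiplicative on disjoint unions. The third conjecture of \cite{LLW} asserts that $\zeta(H,x-1)$, which has nonnegative coefficients by \cite{ZZ3}, is log-concave for every hexagonal system $H$ with a perfect matching.

A polynomial $\sum c_kx^k$ with nonnegative coefficients is \emph{log-concave} if $c_k^2\ge c_{k-1}c_{k+1}$ for all $k$. A \emph{peak} is a maximal run of equal consecutive coefficients that are larger than the coefficients next to the run. The polynomial is \emph{unimodal} if it has only one peak.

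The \emph{independence polynomial} of a graph $\Gamma$ is $I(\Gamma,x)=\sum_A x^{|A|}$, where $A$ ranges over the independent sets of $\Gamma$. For the path $P_n$ on $n$ vertices,
\begin{equation}\label{path}
I(P_n,x)=\sum_{k\ge 0}\binom{n-k+1}{k}x^k.
\end{equation}
The \emph{Clar graph} of a catacondensed system $H$ has the cells of $H$ as vertices, two of them being joined if they lie in a common straight row of consecutive cells of $H$.

Both of our constructions rely on the following known result, due to Gutman \cite{Gu} for $\sigma$ and to Zhang and Zhang \cite{ZZ3} for $\zeta$. We include a short proof.

\begin{lemma}\label{clar}
Let $H$ be a catacondensed hexagonal system with Clar graph $\Gamma$. Then
$$\sigma(H,x)=I(\Gamma,x)\qquad\text{and}\qquad \zeta(H,x)=I(\Gamma,1+x).$$
\end{lemma}

\begin{proof}
We use induction on the number of cells, the case of one cell being clear. Let $h$ be a cell with only one neighbor, let $uv$ be their common edge, and let $H'$ be the system formed by the other cells. The four vertices of $h$ other than $u$ and $v$ form a path. A Clar cover of $H$ contains either the two end edges of this path, or the other perfect matching of $h$, or $h$ itself. Moreover, adding $uv$ to a Clar cover of $H'-u-v$ gives one of $H'$. Hence
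$$\zeta(H)=\zeta(H')+(1+x)\zeta(H'-u-v),\qquad \sigma(H)=\sigma(H')+x\sigma(H'-u-v).$$

Let $h=h_0,h_1,\dots,h_t$ be the maximal straight row starting at $h$. For $1\le i<t$, the only neighbors of $h_i$ are $h_{i-1}$ and $h_{i+1}$. Thus, deleting $u$ and $v$ successively forces two edges in each of $h_1,\dots,h_{t-1}$. After removing their endpoints, we are left with two graphs joined by one edge of $h_t$, each of which is a catacondensed system or a single edge. Both have an even number of vertices, so the joining edge lies in no Clar cover. Their Clar graphs together form $\Gamma-\{h_0,\dots,h_t\}$, while that of $H'$ is $\Gamma-h$. The result now follows from the identity $I(\Gamma,x)=I(\Gamma-h,x)+xI(\Gamma-\{h_0,\dots,h_t\},x)$.
\end{proof}

In particular, $\zeta(H,x-1)=\sigma(H,x)$ when $H$ is catacondensed. Thus, a catacondensed counterexample for sextet polynomials also disproves the third conjecture of \cite{LLW}.

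\section{The failure of log-concavity in any prescribed pattern}

In this section we prove, in Theorem \ref{main}, that the ratios of consecutive coefficients of $\sigma$ and $\zeta$ can be ordered arbitrarily.

The closest earlier work concerns independence polynomials. Y. Alavi, P.J. Malde, A.J. Schwenk and P. Erd\H{o}s \cite{AMSE} showed that, for general graphs, the coefficients themselves can be put in any order. The first trees whose independence polynomials are not log-concave were found by O. Kadrawi, V.E. Levit, R. Yosef and M. Mizrachi \cite{KLYM} (see also \cite{KL}). D. Galvin \cite{Ga} then found failures far from the leading coefficient, and C. Bautista-Ramos \cite{BR} found failures at many indices. We borrow the mechanism of \cite{KLYM,KL}: putting a vertex with three neighbors into an independent set frees three branches at the cost of only two elements. However, the families in those papers have vertices of degree at least 4, and so they cannot be drawn with hexagons. We will need trees that sit inside the hexagonal lattice as induced subgraphs.

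Color the cells of the tiling with three colors, so that adjacent cells have different colors. Let $W$ be the adjacency graph of the cells of the first two colors. Then $W$ is itself a hexagonal lattice, and the three neighbors in $W$ of a cell are pairwise neither adjacent nor opposite.

Let $T$ be a finite induced subtree of $W$. Its cells enclose no hole, since a hole is surrounded by a cycle of cells. No three of them share a vertex, and no three consecutive ones lie in a straight row. Therefore, they form a catacondensed system $H_T$ whose Clar graph is $T$, and Lemma \ref{clar} gives
\begin{equation}\label{tree}
\sigma(H_T,x)=I(T,x),\qquad \zeta(H_T,x)=I(T,1+x).
\end{equation}

\begin{theorem}\label{main}
Fix an integer $n\ge 1$, a permutation $\pi$ of $\{1,\dots,n\}$, and a real number $K\ge 1$, and set $\pi(0)=0$. Then there exists a catacondensed hexagonal system $H$, of Clar number $\alpha>n$, with the following property. If $\sum c_kx^k$ is either $\sigma(H,x)$ or $\zeta(H,x)$, and $q_j=c_{\alpha-j-1}/c_{\alpha-j}$ for $j=0,1,\dots,n$, then
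$$q_j>Kq_i\quad\text{whenever}\quad \pi(j)>\pi(i).$$

In particular, taking $\pi$ to be the identity, we obtain $c_{k-1}c_{k+1}>Kc_k^2$ for all $k=\alpha-n,\dots,\alpha-1$, and the three log-concavity conjectures of \cite{LLW} are false.
\end{theorem}

\begin{proof}
The idea is to build a tree with a unique maximum independent set and $2n+1$ long branches. Each branch has exponentially many configurations, which become available only when it is freed from that set. By giving up $j$ elements we can free $2j-1$ consecutive branches, and no more. Hence the $j$-th ratio is governed by the sizes of two branches, which we can choose.

Set
$$u_0=3n^2,\qquad u_{2i-1}=2n^2+\pi(i),\qquad u_{2i}=2n^2\qquad (i=1,\dots,n).$$
Let $e_0=0$, and let $e_j=u_0+u_1+\dots+u_{2j-2}$ for $j=1,\dots,n+1$. Let $M$ be a large integer. All implied constants below depend only on $n$.

We identify $W$ with the graph on $\mathbb Z^2$ in which $(a,b)$ is always joined to $(a+1,b)$, and is joined to $(a,b+1)$ when $a+b$ is even. Let $\epsilon_k=1$ for $k$ even, and $\epsilon_k=0$ for $k$ odd. Define $T$ as the subgraph of $W$ induced by the following vertices:
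\begin{itemize}
\item the \emph{spine}, consisting of $(0,b)$ for $0\le b<6n$, and of $(1,b)$ for $0\le b\le 6n$;
\item for $k=0,\dots,2n$, the $k$-th \emph{leg}, consisting of $(a,3k)$ for $2\le a\le 4Mu_k+\epsilon_k$;
\item for $k=0,\dots,2n$ and $i=1,\dots,Mu_k$, the \emph{tooth} $\{(a,3k-1),(a+1,3k-1)\}$, where $a=4i+\epsilon_k$.
\end{itemize}

The spine induces the path $(1,0),(0,0),(0,1),(1,1),(1,2),\dots,(1,6n)$. The $k$-th leg is a path attached to it at $(1,3k)$. Since $a+3k$ is odd for each tooth, the tooth is attached to its leg by the single edge from $(a,3k-1)$ to $(a,3k)$. There are no other edges. Thus, $T$ is an induced subtree of $W$ with $O(M)$ vertices. We will show that $H=H_T$ works for $M$ large enough.

Let $X$ and $Y$ be the sets of vertices of $T$ with odd and even coordinate sum, respectively, and let $\alpha=|X|$. The end of each leg lies in $X$, and each tooth has its first vertex in $Y$ and its second in $X$. It follows that all vertices of $Y$ have degree 2, except for
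$$r_i=(1,6i-3)\qquad (i=1,\dots,n),$$
which have degree 3. The graph $T-\{r_1,\dots,r_n\}$ has $2n+1$ components $B_0,\dots,B_{2n}$, which we call \emph{blocks}. Here $B_k$ contains the $k$-th leg and its $Mu_k$ teeth, and $r_i$ has one neighbor in each of $B_{2i-2}$, $B_{2i-1}$ and $B_{2i}$.

For $S\subseteq Y$, let $N(S)\subseteq X$ be its set of neighbors, and let $F_S$ be the forest formed by all edges that meet $S$. Denote by $\kappa(S)$ the number of components of $F_S$, and by $\rho(S)$ the number of the $r_i$ in $S$. Since $F_S$ has $|S|+|N(S)|$ vertices and $2|S|+\rho(S)$ edges, we have
$$\delta(S):=|N(S)|-|S|=\kappa(S)+\rho(S).$$
In particular, $\delta(S)\geq 1$ unless $S$ is empty. Let $D_j$ be the number of sets $S$ with $\delta(S)=j$.

Grouping the independent sets of $T$ by their intersection with $Y$, we obtain from (\ref{tree}) that
$$\sigma(H,x)=\sum_{S\subseteq Y}x^{|S|}(1+x)^{\alpha-|N(S)|},\qquad \zeta(H,x)=\sum_{S\subseteq Y}(1+x)^{|S|}(2+x)^{\alpha-|N(S)|}.$$
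In either sum, the term indexed by $S$ is monic of degree $\alpha-\delta(S)$, and its coefficient $i$ places below the leading one is at most $(2\alpha)^i$. Hence $H$ has Clar number $\alpha$, and for both polynomials,
\begin{equation}\label{sandwich}
D_j\le c_{\alpha-j}\le \sum_{i=0}^j(2\alpha)^{j-i}D_i.
\end{equation}

We have $D_0=1$, and we claim that
\begin{equation}\label{claim}
2^{Me_j}\le D_j\le M^{O(1)}\,2^{Me_j}\qquad (j=1,\dots,n+1).
\end{equation}

For the lower bound, let $S$ consist of $r_1,\dots,r_{j-1}$, of all vertices of $Y$ in $B_0\cup\dots\cup B_{2j-2}$ that are not on teeth, and of the first vertices of an arbitrary set of teeth of these blocks. Then $F_S$ is connected and $\rho(S)=j-1$, so $\delta(S)=j$. There are $2^{Me_j}$ such sets.

For the upper bound, suppose $\delta(S)=j$. We first show that the sum $U$ of the $u_k$, over the blocks $B_k$ met by $F_S$, is at most $e_j$. A component of $F_S$ containing $p$ of the $r_i$ meets $2p+1$ blocks. Therefore, $F_S$ meets at most $\kappa(S)+2\rho(S)=2j-\kappa(S)$ blocks. Notice that $\pi(1)+\dots+\pi(n)\le n^2$, and that $e_j\ge (2j-1)2n^2+n^2$. There are three cases:
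\begin{itemize}
\item If $\kappa(S)\ge 2$, then $U\le (2j-2)2n^2+2n^2<e_j$.
\item If $\kappa(S)=1$ and $F_S$ misses $B_0$, then $U\le (2j-1)2n^2+n^2\le e_j$.
\item If $\kappa(S)=1$ and $F_S$ meets $B_0$, then, by connectedness, the $r_i$ in $S$ are $r_1,\dots,r_{j-1}$. Hence $F_S$ meets exactly $B_0,\dots,B_{2j-2}$, and $U=e_j$.
\end{itemize}

Now let $T_0$ be the tree formed by the spine and the legs. It has $2n+1$ leaves, so each of its subtrees has at most $2n+1$ leaves and is determined by them. Thus, $T_0$ has $M^{O(1)}$ subtrees. Each component of $F_S$ meets $T_0$ in a nonempty subtree, so there are $M^{O(1)}$ possibilities for $F_S\cap T_0$. This intersection determines $S\cap T_0$, and also the blocks met by $F_S$. The rest of $S$ is given by a set of teeth of those blocks, which can be chosen in at most $2^{MU}\le 2^{Me_j}$ ways. This proves (\ref{claim}).

Since the $e_j$ are increasing and $\alpha=O(M)$, it follows from (\ref{sandwich}) and (\ref{claim}) that
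$$\log_2c_{\alpha-j}=Me_j+O(\log M)\qquad (j=0,\dots,n+1).$$
Therefore, $\log_2q_0=3n^2M+O(\log M)$ and, for $j=1,\dots,n$,
$$\log_2q_j=(u_{2j-1}+u_{2j})M+O(\log M)=(4n^2+\pi(j))M+O(\log M).$$
If $\pi(j)>\pi(i)$, we conclude that $\log_2(q_j/q_i)\ge M-O(\log M)$, which exceeds $\log_2K$ for $M$ large. This completes the proof.
\end{proof}

Notice that $H$ has $O(M)$ cells, so for fixed $n$, the factor $K$ can be exponential in the size of the system. By (\ref{tree}), the theorem also holds for the independence polynomials of trees of maximum degree 3. On the other hand, all of the ratios $q_j$ are larger than 1, so these examples do not bear on unimodality (for recent work on that question for trees, see \cite{LVZ}).

\begin{example}
We give a counterexample with 52 cells that can be checked by hand. Identify $W$ with the set of points $(a,b,c)\in\mathbb Z^3$ with $a+b+c\in\{0,1\}$, two points being joined if they differ by a unit vector. Let $T$ be induced by the points with $abc=0$ and $|a|+|b|+|c|\le 9$. Two adjacent points of $T$ always have a zero coordinate in common, so $T$ is the union of three zigzag paths through the origin. It is a tree, in which each of the three neighbors of the origin is the midpoint of a path on 17 vertices. Hence
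$$I(T,x)=I(P_{17},x)^3+xI(P_8,x)^6.$$
By (\ref{path}), $I(P_{17},x)=x^9+45x^8+330x^7+\cdots$ and $I(P_8,x)=5x^4+\cdots$. Thus, (\ref{tree}) gives
$$\sigma(H_T,x)=x^{27}+135x^{26}+22690x^{25}+\cdots,$$
$$\zeta(H_T,x)=x^{27}+162x^{26}+26551x^{25}+\cdots.$$
Since $135^2=18225$ and $162^2=26244$, neither polynomial is log-concave.
\end{example}

\section{Nonunimodality in the presence of holes}

In this last section, we show that a single hole is enough to destroy unimodality, and that each further hole can contribute one more peak.

Y.-T. Xie, Y.-D. Feng and S.-J. Xu \cite{XFX} disproved the extension of the Zhang--Zhang conjecture to cube polynomials of arbitrary median graphs, which had been proposed in \cite{ZSS}. Our examples, instead, remain inside the hexagonal tiling. We construct a ring whose Clar covering polynomial is the \emph{sum} of those of two unrelated chains. We then obtain peaks from summands of different orders of magnitude, a device used for independence polynomials in \cite{AMSE} and for $f$-vectors in \cite{PZ}. The arguments showing that certain edges are always or never matched are of the kind familiar from perylene and zethrene (see \cite{GC}).

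We now label the cells of the tiling by the pairs $(a,b)\in\mathbb Z^2$ with $a+b$ even, so that the neighbors of $(a,b)$ are $(a\pm2,b)$ and $(a\pm1,b\pm1)$. For integers $m,L\ge 2$, consider the following two chains of cells from $(0,0)$ to $(0,2m)$. The chain $C$ consists of four straight rows, going
$$\text{from }(0,0)\text{ to }(2L,0),\quad\text{to }(2L+m,m),\quad\text{to }(2L,2m),\quad\text{to }(0,2m).$$
The chain $D$ is the zigzag
$$(0,0),(1,1),(0,2),(1,3),\dots,(1,2m-1),(0,2m).$$
Both are catacondensed systems, and the Clar graph of $D$ is $P_{2m+1}$. The only adjacencies between inner cells of $C$ and inner cells of $D$ are those of $(2,0)$ with $(1,1)$, and of $(2,2m)$ with $(1,2m-1)$. The union $R=R(m,L)$ of $C$ and $D$ is a coronoid system with one hole.

\begin{lemma}\label{ring}
We have
$$\zeta(R,x)=\zeta(C,x)+\zeta(D,x),\qquad \sigma(R,x)=\sigma(C,x)+\sigma(D,x)-(1+x)^2.$$
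\end{lemma}

\begin{proof}
Let $J$ be the graph of the three mutually adjacent cells $(0,0)$, $(2,0)$ and $(1,1)$. Color the vertices of $R$ black and white, so that the common vertex of these cells is black. Then $J$ has seven black and six white vertices. Let $J'$ be the mirror image of $J$ in the line $b=m$. This reflection exchanges the two colors.

Let $h_0,\dots,h_t$ be the cells of either chain, in order, and let $f_i$ be the common edge of $h_{i-1}$ and $h_i$. For $2\le i\le t-1$, call the two other edges of $h_i$ that meet $f_i$ the \emph{forward edges} at $f_i$. Fix a perfect matching of $R$. Set $\theta_i=1$ if it contains the forward edge at the black end of $f_i$ but not that at the white end, $\theta_i=-1$ in the reverse case, and $\theta_i=0$ otherwise.

For $2\le i\le t-2$, the four vertices of $h_i$ not on $f_i$ form a path $Q_i$ with two vertices of each color. The edges of $R$ that leave $Q_i$ are the forward edges at $f_i$ and at $f_{i+1}$. Counting colors in $Q_i$ gives $\theta_i=\theta_{i+1}$. We call this common value the \emph{flux} of the chain. The edges that leave $J$ are the forward edges at $f_2$ of the two chains, so counting colors in $J$ shows that the two fluxes add up to 1. Therefore, one chain has flux 1 and the other has flux 0.

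Suppose that $h_0,\dots,h_t$ has flux 1, and let $E$ be the other chain. We show that the matching is then uniquely determined outside $E$. The three vertices of $h_1$ not in $E$ form a path, colored black, white, black, and $f_2$ is one of its two edges. The black end of $f_2$ is matched forward and the white end is not, so the latter is matched to the third vertex of the path. Next, in each $Q_i$, the white endpoint of the path is matched to the black end of $f_i$, and the black end of $f_{i+1}$ is matched forward. The other two vertices of $Q_i$ are adjacent and cannot be matched outside $Q_i$, so they are matched to each other. Finally, the three vertices of $h_{t-1}$ not in $E$ form a path, colored white, black, white. Two of them are the ends of $f_{t-1}$, and the third is covered by the forward edge at the black end of $f_{t-1}$.

The edges just described form a perfect matching $M_E$ of $R-V(E)$. Since $E$ is an induced subgraph of $R$, the perfect matchings in which $h_0,\dots,h_t$ has flux 1 are exactly the unions of $M_E$ with a perfect matching of $E$.

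Now take a Clar cover of $R$, and replace each of its hexagons by either of its two perfect matchings. The fluxes do not depend on these choices. Indeed, the only hexagon containing a forward edge at $f_2$ is $h_2$, and each perfect matching of $h_2$ contains both forward edges or neither. Hence, for exactly one $E\in\{C,D\}$, all of the resulting matchings contain $M_E$. The cover is then the union of $M_E$ with a Clar cover of $E$. Conversely, every such union is a Clar cover of $R$. This proves the formula for $\zeta$.

It also shows that a set is resonant in $R$ if and only if it is resonant in $C$ or in $D$. By Lemma \ref{clar}, the sets resonant in both are the four subsets of $\{(0,0),(0,2m)\}$, and the formula for $\sigma$ follows.
\end{proof}

\begin{theorem}\label{peaks}
For any integer $N\ge 1$, there exists a coronoid system with $N$ holes whose sextet polynomial and Clar covering polynomial both have at least $N+1$ peaks.
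\end{theorem}

\begin{proof}
We will join $N$ rings $R_i=R(m_i,L_i)$ in such a way that their polynomials multiply. We then choose the $m_i$ to grow quickly, and finally let the $L_i$ tend to infinity at different rates.

Translate the rings vertically so that, for each $i<N$, if the top row of $R_i$ is at height $b$, then the bottom row of $R_{i+1}$ is at height $b+2$. Add the cell $(3,b+1)$ between them. The result is a coronoid system $G$ with $N$ holes.

The added cell contributes no new vertex. It contributes two new edges, whose lower ends have the same color. If a Clar cover of $G$ used one or both of these edges, possibly as part of the added hexagon, then its other components would have to cover a subset of $R_1\cup\dots\cup R_i$ with different numbers of black and white vertices. This is impossible, so
$$\zeta(G,x)=\prod_{i=1}^N\zeta(R_i,x),\qquad \sigma(G,x)=\prod_{i=1}^N\sigma(R_i,x).$$

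We treat the two polynomials together, writing $y=x$ in the case of $\sigma$, and $y=1+x$ in the case of $\zeta$. By Lemmas \ref{clar} and \ref{ring}, the $i$-th factor is $V_i+Z_i$, where
$$Z_i=I(P_{2m_i+1},y)$$
has degree $m_i+1$, and $V_i$ is either $\sigma(C,x)-(1+x)^2$ or $\zeta(C,x)$, for the chain $C$ of $R_i$. The Clar graph of $C$ is covered by four cliques, so $V_i$ has degree at most 4. For $m_i$ fixed, all but $O(L_i)$ of its independent sets contain, in each horizontal row, one of the $L_i$ cells that lie in no other row. Hence, as $L_i\to\infty$,
$$L_i^{-2}V_i\longrightarrow A_i:=y^2\left(1+(2m_i-1)y+(m_i-1)^2y^2\right).$$
Notice that $A_i$ has degree 4 and nonnegative coefficients.

We next check that, for any fixed $k$ and all large $m$, the coefficient of $x^{k+1}$ in $I(P_{2m+1},y)$ is larger than that of $x^k$. By (\ref{path}), the number $a_j$ of independent sets of size $j$ in $P_{2m+1}$ has order $m^j$ for each fixed $j$. This settles the case $y=x$. For $y=1+x$, the difference of the two coefficients is
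$$\sum_j a_j\left(\binom{j}{k+1}-\binom{j}{k}\right).$$
Here the negative terms have $j\le 2k$, and so they add up to $O(m^{2k})$. The term with $j=2k+2$ is positive and has order $m^{2k+2}$, which proves the assertion.

Thus, we can choose $m_1,\dots,m_N$ successively so that, setting
$$k_s=4N+1+\sum_{i<s}(m_i+1),$$
the coefficients of $Z_s$ are strictly increasing in degrees $0,1,\dots,k_s+1$, for both choices of $y$. Put $L_i=L^i$ and $\Lambda=L_1^2\cdots L_N^2$, and write
$$\sum_kc_kx^k=\prod_{i=1}^N(V_i+Z_i)=\sum_{S\subseteq\{1,\dots,N\}}\ \prod_{i\in S}Z_i\prod_{i\notin S}V_i.$$
As $L\to\infty$, the term indexed by $S$, divided by $\Lambda L^{-2\sum_{i\in S}i}$, tends to $\prod_{i\in S}Z_i\prod_{i\notin S}A_i$. In particular, $c_{4N}/\Lambda$ tends to the leading coefficient of $A_1\cdots A_N$, which is positive.

Now fix $s\in\{1,\dots,N\}$. The terms with $S\subseteq\{1,\dots,s-1\}$ have degree less than $k_s$. Among all other sets $S$, the set $\{s\}$ is the only one with the smallest sum. Therefore, for every $k\ge k_s$,
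$$\frac{c_k}{\Lambda L^{-2s}}\longrightarrow [x^k]\ Z_s\prod_{i\ne s}A_i.$$
The product of the $A_i$ with $i\neq s$ has nonnegative coefficients and degree $4N-4<k_s$. By our choice of $m_s$, it follows that this limit is positive for $k=k_s$, and strictly larger for $k=k_s+1$.

Hence, for $L$ large, $c_{k_s}<c_{k_s+1}$, and both numbers have order $\Lambda L^{-2s}$. We conclude that
$$c_{4N}>c_{k_1}<c_{k_1+1}>c_{k_2}<c_{k_2+1}>\dots>c_{k_N}<c_{k_N+1}.$$
Since the indices in this chain are increasing, there are at least $N+1$ peaks, as desired.
\end{proof}

\begin{example}
The ring $R(10,7)$ has 54 cells and one hole. The Clar graph of its chain $C$ has $7^2\cdot 9^2=3969$ independent sets of size 4, and none of larger size. By Lemma \ref{ring} and (\ref{path}), the coefficients of $x^4$, $x^5$ and $x^6$ in its sextet polynomial are
$$3969+\binom{18}{4}=7029,\qquad \binom{17}{5}=6188,\qquad \binom{16}{6}=8008.$$
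Thus, this polynomial is not unimodal.
\end{example}

\end{document}
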